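\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\calclayout

\begin{document}
\title[Simplest bifurcation diagram on a torus: a short proof]{A short proof that a simplest bifurcation diagram for monotone families of vector fields on a torus is realised}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baesens, Homs-Dones and MacKay gave an explicit monotone family of vector fields on a torus and proved all but one of the conditions for its bifurcation diagram to be ``simplest''. We give a shorter, self-contained proof for the same range of parameters. It also establishes the remaining condition, uniqueness of the contractible periodic orbit, which they had checked numerically.
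\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

A two-parameter family of vector fields on a torus that depends monotonically on its parameters cannot avoid a long list of bifurcations. Following a proposal in \cite{BGKM}, Baesens and MacKay \cite{BM} determined this list and called a bifurcation diagram \emph{simplest} if it meets the resulting lower bounds. Their own example fell short, because it has degenerate Hopf points.

Baesens, Homs-Dones and MacKay \cite{BHM} removed these points by adding a phase to the example. They proved every condition for simplicity except uniqueness of the contractible periodic orbit, for which they gave numerical evidence. Their proof involves normal form coefficients, explicit integrals along separatrices, a delicate estimate of a weighted average and the asymptotics of a transit map. It also imports part of the analysis of \cite{BM}.

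Here we replace these ingredients by sign arguments, starting from two exact identities for the vector field. The same approach proves the missing condition, so the realisability of the simplest class no longer rests on numerics.

\subsection{Background and description of the bifurcation diagram}

We use the vocabulary of \cite{BM,BHM}. The parameter values with an equilibrium form the \emph{resonance region} $\mathcal R$. In the example it is an annulus bounded by two curves of saddle-node equilibria (sne), and it separates the \emph{hole} from the \emph{outside}. An equilibrium of zero trace is a \emph{centre}, a \emph{neutral saddle} (ns) or gives a $B$ \emph{point} (Bogdanov--Takens), according as its determinant is positive, negative or zero.

By a \emph{cycle} we mean a periodic orbit or a homoclinic loop. It is \emph{rotational} if it is not contractible, and \emph{horizontal} if its homotopy type is $(\pm1,0)$. We write cpo for a contractible periodic orbit, snp for a rotational saddle-node periodic orbit, and chc and rhc for contractible and rotational homoclinic connections to a saddle. A \emph{Reeb component} is an annulus between oppositely directed periodic orbits with no equilibrium or periodic orbit in its interior. The remaining points of codimension two are:
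\begin{itemize}
\item[$Z$:] a rotational loop joining the neutral and hyperbolic directions of a saddle-node;
\item[$N$:] a \emph{necklace}, that is, two oppositely directed rhc to one saddle;
\item[$J$, $K$:] a neutral saddle with a chc, respectively with a rhc;
\item[$H$:] a rhc together with an oppositely directed snp.
\end{itemize}

The diagram to be established is \cite[Figure 1(a)]{BHM}. At the top of $\mathcal R$, an arc of centres and an arc of ns join two $B$ points and form the \emph{trace-zero loop}. Two curves of horizontal rhc cross $\mathcal R$ and end at $Z$ points. Each carries a $K$ point, and one carries an $H$ point. They meet at an $N$ point inside the trace-zero loop, which is joined to both $B$ points by arcs of chc. There is a cpo precisely between these arcs and the arc of centres. The bottom of $\mathcal R$ is symmetric to the top.

\subsection{Results}

A family $G(\,\cdot\,,\Omega)$, $\Omega\in\mathbb R^2$, of vector fields on $\mathbb R^2/\mathbb Z^2$ is \emph{monotone} if $D_\Omega G$ is uniformly positive definite. The assumptions that make its diagram simplest are as follows, numbered as in \cite{BHM}.
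\begin{itemize}
\item[\textbf{1.}] No vector field in the family has more than two equilibria.
\item[\textbf{2.}] The number of $B$ points is at most four.
\item[\textbf{3.}] (a) Neither centres nor neutral saddles form a closed curve. (b) A centre and a neutral saddle never coexist.
\item[\textbf{4.}] Flows in the hole have (a) at most two Reeb components and (b) no further invariant annulus. (c) Flows in the outside have no Reeb component.
\item[\textbf{5.}] Each of the following numbers at most four: (a) $Z$ points on the inner sne curve; (b) horizontal $Z$ points on the outer one; (c) curves of horizontal rhc.
\item[\textbf{6.}] The number of $N$ points is at most two.
\item[\textbf{7.}] (a) $J$ points do not occur. (b) No vector field in the family has more than one cpo.
\item[\textbf{8.}] The number of horizontal $K$ points is at most four.
\item[\textbf{9.}] The number of $H$ points is at most two.
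\end{itemize}

\begin{theorem}
Let $\phi\in(\frac1{24},\frac5{24})$. For all sufficiently small $\eps>0$, the monotone family
\begin{equation}\label{eq:family}\tag{\#}
\begin{split}
\dot x&=\Omega_x-\cos2\pi(y-\phi)-\eps\cos2\pi x,\\
\dot y&=\Omega_y-\sin2\pi y-\eps\sin2\pi x
\end{split}
\end{equation}
satisfies assumptions 1--9, including 7b, and its diagram is arranged as described above. Its sne, Hopf and chc bifurcations, its $B$, $N$ and $H$ points, and its horizontal rhc, $Z$ and $K$ points are generic, that is, non-degenerate and transversely unfolded.
\end{theorem}

Without the statements about cpos, this is the result proved in \cite{BHM}. As there, genericity is not asserted for the bifurcations of other homotopy types.

The first of our identities gives an area form for which the divergence depends on $x$ alone, and this controls the contractible cycles. The second gives the flow in the whole hole at once. A cone argument confines everything else to the top and bottom of $\mathcal R$ (section~\ref{sec:first}). There the family is a damped pendulum in which one parameter rotates the vector field, which yields the rhc curves (section~\ref{sec:top}). Section~\ref{sec:cpo} deduces 7b and the non-degeneracy of the Hopf points from a single inequality. The range of $\phi$ enters there, as the condition for a monotonicity criterion of Zhang \cite{Zh}. Section~\ref{sec:KH} counts the $K$ and $H$ points.

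We use no result of \cite{BM,BHM}, but several ideas are theirs: the cross-section in the outside, the rescaling at the top with its reversible limit, and the use of weighted averages of the function $f$ below, which they obtain to leading order in $\eps$. The other tools are classical. In particular, averaging, rotated vector fields \cite{Du} and Lloyd's formula \cite{Ll} have been applied to the Josephson equation, a pendulum without our quadratic damping; see \cite{SC,YCL}.

\section{First properties}\label{sec:first}

Multiply $x,y,\phi$ and $t$ by $2\pi$. The vector field becomes
\[
G=\Omega-\psi(y)-\eps\chi(x),\qquad \psi(y)=(\cos(y-\phi),\sin y),\qquad \chi(x)=(\cos x,\sin x).
\]
Put $C=\cos\phi$ and $S=\sin\phi$. The hypothesis on $\phi$ says that $C,S>0$ and $4CS>1$. So $\psi$ is an ellipse traversed anticlockwise, and
\begin{equation}\label{eq:Q}
Q(p,q)=Cp^2-pq+Sq^2\quad\text{is positive definite.}
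\end{equation}
Throughout, $\eps$ is small and constants depend only on $\phi$. The family has the symmetry
\begin{equation}\label{eq:sym}
(x,y,\Omega,t)\mapsto(x+\pi,y+\pi,-\Omega,-t).
\end{equation}

\subsection{Two identities}

We have
\[
DG=\begin{pmatrix}\eps\sin x&\sin(y-\phi)\\-\eps\cos x&-\cos y\end{pmatrix},\qquad \tau:=\dv G=\eps\sin x-\cos y.
\]
Let
\[
\mu=\Omega_x-S\Omega_y,\qquad m=C-S,\qquad f(x)=\cos x+m\sin x.
\]
Since $G_1-SG_2=\mu-C\cos y-\eps(\cos x-S\sin x)$, we get $C\tau=G_1-SG_2+\eps f-\mu$. Equivalently,
\begin{equation}\label{eq:dulac}
\dv\bigl(e^{(Sy-x)/C}G\bigr)=\frac{\eps f(x)-\mu}{C}\,e^{(Sy-x)/C}.
\end{equation}
Next, differentiating $\dot x=G_1$ along the flow gives
\begin{equation}\label{eq:xdd}
\ddot x=\tau\dot x-\Delta,\qquad \Delta=G\wedge\partial_yG=(\psi(y)-P)\wedge\psi'(y),\qquad P=\Omega-\eps\chi(x).
\end{equation}
By convexity, $\Delta>0$ if $P$ is inside the ellipse and $\Delta\ge0$ if $P$ is on it.

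\subsection{Equilibria}

In polar coordinates, $G=0$ reads
\[
x=\arg(\Omega-\psi(y)),\qquad \ell(y):=|\Omega-\psi(y)|^2=\eps^2.
\]
So $\mathcal R$ is the closed $\eps$-neighbourhood of the ellipse. The set $\{\ell\le\eps^2\}$ lies in an interval of length $O(\eps)$, on which $\ell''=2|\psi'|^2+O(\eps)>0$. Hence there are two simple roots in the interior of $\mathcal R$ and one double root on its boundary. This proves assumption 1.

At an equilibrium $\det DG=-\eps\,\chi\cdot\psi'=\ell'/2$, so in the interior there is one saddle and one equilibrium of index $+1$. On the boundary the equilibrium has multiplicity exactly two. This means that $p\,D^2G(q,q)\ne0$ for left and right null vectors $p,q$ of $DG$. As $D_\Omega G$ is the identity, the saddle-nodes with $\tau\neq0$ are generic.

\subsection{Trace-zero curves and \texorpdfstring{$B$}{B} points}

Each point $(x,y)$ is an equilibrium for exactly one $\Omega$. Those with zero trace form two circles $\cos y=\eps\sin x$, on which $y=\pm\frac\pi2+O(\eps)$ and $\dd\tau\ne0$. Along them $\eps^{-1}\det DG$ is $\mathcal C^1$-close to $\pm C\cos x$. It therefore has two simple zeros on each, near $x=\frac\pi2$ and $x=-\frac\pi2$. So there are four $B$ points, which is assumption 2, and each circle consists of an arc of centres and an arc of ns.

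At a $B$ point, $\partial_yG\neq0$ and the map $(x,y,\Omega)\mapsto(G,\tau,\det DG)$ is regular by what we have just seen. Genericity \cite{Ku} further requires the two coefficients $p\,D^2G(q,q)$ and $\dd\tau(q)$ to be non-zero. The first was treated above. The formula for $C\tau$ shows that the second is $\eps f'(x)q_1/C$. It is non-zero because $f'(\pm\frac\pi2)=\mp1$, and because $\partial_yG\ne0$ forces $q_1\neq0$.

On the two circles, $\Omega_y=\pm\sqrt{1-\eps^2\sin^2x}+\eps\sin x$ and $\mu=\eps f(x)$. The first equation determines the circle and $\sin x$, and then the second determines $\cos x$. So the circles project injectively to the parameter plane, which gives assumptions 3a and 3b.

\subsection{Flow in the outside and in the hole}

If $\Omega$ is in the outside, it is not in the compact convex set formed by $\mathcal R$ and the hole. That set contains every $\psi(y)+\eps\chi(x)$. A separating line of rational slope gives an integer vector $n$ with $n\cdot G>0$ everywhere. So the flow has a global cross-section, and assumption 4c holds.

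If $\Omega$ is in the hole, then $P$ is inside the ellipse for every $x$. Thus $|P_1|<1$, and the set $\dot x=0$ consists of two horizontal circles. By \eqref{eq:xdd} the flow crosses both transversely, from the annulus $\{\dot x>0\}$ to the annulus $\{\dot x<0\}$. By the Poincar\'e--Bendixson theorem each annulus contains a periodic orbit. Dividing \eqref{eq:xdd} by $\dot x$ shows that on any periodic orbit
\[
\oint\tau\,\dd t=\oint\frac{\Delta}{\dot x}\,\dd t.
\]
So all periodic orbits in the first annulus are repelling and all those in the second are attracting. Hence each annulus contains exactly one, and every other orbit runs from the first to the second. This proves assumptions 4a and 4b.

\subsection{Reduction to the top of the resonance region}\label{sec:reduction}

Let $\Omega\in\mathcal R$ and $\Sigma=\{|\sin y-\Omega_y|\le\eps\}$. A circle $y=\text{const}$ outside $\Sigma$ is crossed by the flow in one direction only. So $\Sigma$ contains all equilibria and all contractible or horizontal cycles. At least one of the circles $y=\pm\frac\pi2$ is outside $\Sigma$, so oppositely directed rotational cycles must be horizontal. This applies at $N$ and $H$ points.

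Suppose first that $|\cos y|>3\sqrt\eps$ throughout $\Sigma$. We claim that there is no cpo, chc, rhc or $Z$ loop. The circles $y=\pm\frac\pi2$ are then crossed in opposite directions, so every cycle is contractible or horizontal and lies in one component of $\Sigma$. By \eqref{eq:sym} we may assume that $\cos y>3\sqrt\eps$ on it. There $\tau<0$, which excludes contractible cycles. The slope $p$ of a tangent vector carried by the flow satisfies
\[
\dot p=-\eps\cos x-(\cos y+\eps\sin x)\,p-\sin(y-\phi)\,p^2,
\]
so the cone $|p|\le\sqrt\eps$ is mapped strictly into itself. At an equilibrium, the eigendirection of the larger eigenvalue is therefore inside the cone and the other is outside. The velocity along a rhc or $Z$ loop would start in the first direction and end in the second, which is impossible. This proves the claim.

Otherwise $\cos^2y\le13\eps$ on $\Sigma$, since $\cos^2y$ varies there by at most $4\eps$. By \eqref{eq:sym} we may assume that $\Omega$ is at the \emph{top} of $\mathcal R$, meaning that
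\begin{equation}\label{eq:top}
|y-\tfrac\pi2|\le4\sqrt\eps\ \text{ on }\Sigma,\qquad\text{and hence}\qquad \Omega_y=1+O(\eps),\quad \mu=O(\sqrt\eps).
\end{equation}
All centres and neutral saddles occur in this second case.

Finally we show that a $Z$ loop at the top of the inner sne curve is horizontal. There $\Delta\ge0$, so by \eqref{eq:xdd} the quantity $\dot x\exp(-\int_0^t\tau)$ is monotone along the loop. It tends to zero at one end, because the saddle-node has non-zero trace. So $\dot x$ does not change sign. But $\Omega_x=S+O(\sqrt\eps)$, so $\dot x<0$ on the circle $y=\phi$ and $\dot x>0$ on $y=\phi+\pi$. The loop misses one of these circles and is therefore horizontal.

It remains to study contractible and horizontal cycles at the top.

\section{Top of the resonance region}\label{sec:top}

\subsection{Reduction to a pendulum}

Write
\[
y=\tfrac\pi2+\sqrt\eps\,\eta,\quad \Omega_y=1+\eps\beta,\quad \mu=C^{3/2}\sqrt\eps\,\alpha,\quad \delta=C^{-3/2}\sqrt\eps,\quad \kappa=\frac1{2C},
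\]
and use the time $s=\sqrt{C\eps}\,t$. On bounded sets,
\[
\dot x=C\alpha+\sqrt C\,\eta+O(\delta),\qquad \sqrt C\,\dot\eta=\beta+\tfrac12\eta^2-\sin x+O(\delta).
\]
In this subsection $O(\delta)$ stands for $\delta$ times a smooth function of all variables, $\delta$ included, that is periodic in $x$. Taking $v=\dot x$ as a coordinate in place of $\eta$, we get
\[
\dot v=\beta+\tfrac12C\alpha^2-\sin x+\kappa v^2-\alpha v+O(\delta).
\]
At $v=0$ the right side is a function on the circle with two critical points, both non-degenerate. By the Morse lemma with parameters it equals $k(\rho-\sin\tilde x)$. Here $k=1+O(\delta)$ and $\rho=\beta+\frac12C\alpha^2+O(\delta)$ are fixed by the critical values, and $\tilde x=x+O(\delta)$ is a new coordinate on the circle. With $j=\dd\tilde x/\dd x$, put $\tilde v=v\sqrt{j/k}$ and $\dd\tilde s=\sqrt{jk}\,\dd s$. Dropping the tildes and using $(\rho,\alpha)$ as parameters, we arrive at the vector field $V$ given by
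\begin{equation}\label{eq:pend}
\dot x=v,\qquad \dot v=\rho-\sin x+\kappa v^2+v\,(\delta R-\alpha),
\end{equation}
with $R(x,v,\rho,\alpha,\delta)$ smooth.

The new angle and the change of time involve only $x$. So \eqref{eq:dulac} gives a density $W=e^{-2\kappa x}(1+O(\delta))$ on the universal cover such that
\begin{equation}\label{eq:A}
\dv(WV)=A(x)\,W,\qquad A=(1+O(\delta))\bigl(\delta f(x)+\delta\,O(\delta)-\alpha\bigr),
\end{equation}
where $A$ does not depend on $v$. At an equilibrium the trace is $A=\delta R-\alpha$.

The resonance region is now $|\rho|\le1$. Its equilibria are the saddle (or saddle-node) $x_s\in[\frac\pi2,\frac{3\pi}2]$, where $\sin x_s=\rho$, and $x_c=3\pi-x_s\in[x_s,x_s+2\pi]$. They do not move with $\alpha$. By \eqref{eq:top}, all the parameters and cycles that remain to be studied satisfy $|\alpha|,|v|\le L$ for some large constant $L$. We consider \eqref{eq:pend} in the larger box $|\alpha|,|v|<2L$, and allow $\delta=0$. The reflection
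\begin{equation}\label{eq:mirror}
(v,s,\alpha)\mapsto(-v,-s,-\alpha)
\end{equation}
preserves the form of \eqref{eq:pend}. It exchanges right-going and left-going cycles and reverses the sign of traces.

\subsubsection{Shape of the cycles}

Lift a cycle to the plane and suppose that $x$ is not monotone on it. Among its maximal monotone arcs, which are finitely many up to translation, take one with shortest projection $[x_-,x_+]$. Its two neighbours lie in the same half-plane, $v\ge0$ or $v\le0$. Both are graphs over intervals containing $[x_-,x_+]$, one vanishing at $x_-$ and the other at $x_+$. So they meet, and since the curve is simple they are the same arc.

Thus a horizontal cycle is a graph over the circle, and a contractible one consists of an upper and a lower graph over $[x_-,x_+]$. In the second case the cycle is disjoint from its translates, so $x_+-x_-\le2\pi$. For $|\rho|<1$, the direction of the flow on $v=0$ then gives, after a translation,
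\begin{equation}\label{eq:order}
x_s\le x_-<x_c<x_+\le x_s+2\pi.
\end{equation}

\subsubsection{The equation for graphs}

On each of these graphs, $w=v^2/2$ satisfies
\begin{equation}\label{eq:w}
\frac{\dd w}{\dd x}=F(x,w):=\rho-\sin x+2\kappa w+v\,(\delta R-\alpha).
\end{equation}
For $\delta=\alpha=0$ and $\rho=\rho_0:=-2\kappa/\sqrt{1+4\kappa^2}$ there is the periodic solution
\[
w_0(x)=\frac{\cos x+2\kappa\sin x+\sqrt{1+4\kappa^2}}{1+4\kappa^2}\ge0,
\]
which vanishes only at the saddle. Variation of constants shows that any periodic solution of \eqref{eq:w} satisfies
\begin{equation}\label{eq:voc}
w(x)=w_0(x)+\int_0^\infty e^{-2\kappa t}\bigl(\rho_0-\rho+\alpha\,v(x+t)\bigr)\,\dd t+O(\delta).
\end{equation}

A periodic solution $w\ge0$, with $v=\sqrt{2w}$, can vanish only where $\sin x=\rho$. If $|\rho|<1$ it cannot vanish at $x_c$, since a node, focus or centre does not have both an incoming and an outgoing orbit in $v>0$. \emph{So such a solution is either a periodic orbit or a loop at $x_s$.} By the Arzel\`a--Ascoli theorem, this applies to limits of right-going cycles.

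\subsection{Rotational homoclinic connections, \texorpdfstring{$Z$}{Z} points and necklace point}\label{sec:rhc}

We show that for each $\rho\in[-1,1]$ exactly one value $\alpha^+(\rho)$ gives a right-going \emph{connection}, by which we mean a rhc if $|\rho|<1$ and a $Z$ loop if $|\rho|=1$. Let $\Gamma$ be the set of $(x_s,\delta,\alpha)$ with such a connection in the box, where $(x_s,\delta)$ ranges over the rectangle $[\frac\pi2,\frac{3\pi}2]\times[0,\delta_0]$ and $\delta_0$ is small.

First, $\Gamma$ is locally a graph over the rectangle. The two separatrices involved depend differentiably on $(x_s,\delta,\alpha)$. This remains true up to a saddle-node, where one lies in the strong manifold and the other in a centre manifold. By Melnikov's formula, the derivative of their splitting with respect to a parameter $\lambda$ is, up to a non-zero factor independent of the choice of $\lambda$,
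\begin{equation}\label{eq:mel}
M_\lambda=\int_{-\infty}^\infty e^{-\int_0^s\dv V}\,v\,\frac{\partial\dot v}{\partial\lambda}\,\dd s.
\end{equation}
See \cite{Ku} for saddles. The formula also holds for a $Z$ loop and $\lambda=\alpha$, since the saddle-node persists and does not move \cite{Sc}. Now $\partial\dot v/\partial\alpha=-v(1+O(\delta))$, so $M_\alpha<0$ and the implicit function theorem applies. In particular, connections at $\delta=0$ persist, so they too satisfy $|\alpha|,|v|\le L$.

Second, $\Gamma$ is compact. A limit of connections is a loop at $x_s$. It cannot occur at a $B$ point: there $\rho=\pm1$ and $\alpha=O(\delta)$, so \eqref{eq:voc} would give $\min w\ne0$. At any other saddle-node the limit contains a branch of the strong manifold, by continuity of that manifold, and so is a $Z$ loop.

Hence $\Gamma$ is a covering of the rectangle. Over $\rho=\rho_0$, $\delta=0$, evaluating \eqref{eq:voc} at $x_s$ forces $\alpha=0$, and this value does give the connection $w_0$. So the covering has one sheet, and $\alpha^+$ is a $\mathcal C^1$ function of $(x_s,\delta)$. By \eqref{eq:mirror} the left-going connections form a similar graph $\alpha^-$.

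Counting top and bottom, there are four curves of horizontal rhc, and four horizontal $Z$ points on each sne curve. They are transversely unfolded because $M_\alpha\ne0$. Together with section~\ref{sec:reduction}, this proves assumptions 5a, 5b and 5c.

Since $\partial\dot v/\partial\rho=1+O(\delta)$, the integral $M_\rho$ has the sign of $v$. Therefore
\begin{equation}\label{eq:mono}
\frac{\dd\alpha^-}{\dd\rho}<0<\frac{\dd\alpha^+}{\dd\rho}\quad\text{for }|\rho|<1,\qquad \alpha^\pm(\rho_0)=O(\delta).
\end{equation}
So the two curves cross exactly once, transversely, at some $\rho_N=\rho_0+O(\delta)$. This proves assumption 6.

\subsection{Contractible homoclinic connections}\label{sec:chc}

Let $\gamma$ be a cpo, a chc, or the closed curve in the plane formed by the two connections at $N$. In all cases $|\rho|<1$ and \eqref{eq:order} holds. We show that \emph{the trace at the saddle is negative}. This proves assumption 7a. It also completes the genericity of $N$ and of the chc, for which again $M_\alpha<0$.

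Let $D$ be the disc bounded by $\gamma$, and let $\av{\cdot}_D$ be the average over $D$ with weight $W$. For any smooth $h$, the divergence theorem applied to $hWV$ gives
\begin{equation}\label{eq:avg}
\av{\dot h}_D=-\av{hA}_D.
\end{equation}
Taking $h=1$ gives $\av A_D=0$, so $c:=\alpha/\delta$ is bounded. Then $a:=A/\delta$ satisfies
\begin{equation}\label{eq:a}
\av a_D=0,\qquad a(x)=f(x)-c+O(\delta)\quad\text{in }\mathcal C^3.
\end{equation}
We must show that $a(x_s)<0$.

In the coordinates $\xi=-e^{-\kappa x}/\kappa$ and $u=e^{-\kappa x}v$, the weighted area is $(1+O(\delta))\,\dd\xi\,\dd u$ and
\begin{equation}\label{eq:xiu}
\dot\xi=u,\qquad \dot u=-g+u\,(\delta R-\alpha),\qquad g=e^{-\kappa x}(\sin x-\rho).
\end{equation}
We have $g_\xi=\cos x-\kappa(\sin x-\rho)$, so
\[
f=m\rho+g_\xi+(m+\kappa)(\sin x-\rho),\qquad m+\kappa=C+\frac{1-2CS}{2C}>0.
\]
Both non-constant terms have essentially positive average. Indeed $\gamma$ runs clockwise, so Green's formula gives
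\[
0<\oint_\gamma\dot u^2\,\dd s=\oint_\gamma\dot u\,\dd u=\iint_D\bigl(g_\xi+O(\delta)\bigr)\,\dd\xi\,\dd u,
\]
and \eqref{eq:avg} with $h=v$ gives $\av{\sin x-\rho}_D=\kappa\av{v^2}_D+O(\delta)$. Since $c=\av f_D+O(\delta)$ and $f(x_s)=m\rho-\sqrt{1-\rho^2}$, we conclude that
\begin{equation}\label{eq:lower}
c\ge m\rho-O(\delta),\qquad a(x_s)\le-\sqrt{1-\rho^2}+O(\delta).
\end{equation}

This settles the claim unless $|\rho|$ is close to $1$. For that case, integrate \eqref{eq:w} along the upper arc to get
\begin{equation}\label{eq:short}
\int_{x_-}^{x_+}e^{-2\kappa x}(\sin x-\rho)\,\dd x=O(\delta).
\end{equation}
As $\sin x\mp1$ does not change sign, $x_+-x_-\to0$ when $\delta\to0$ and $\rho\to\pm1$. For $\rho$ near $1$, the interval $[x_-,x_+]$ and the saddle to its right are thus near $\frac\pi2$ modulo $2\pi$, where $a$ is strictly decreasing. For $\rho$ near $-1$, the interval and the saddle to its left are near $-\frac\pi2$, where $a$ is strictly increasing. By \eqref{eq:a}, $a$ vanishes somewhere in $(x_-,x_+)$. So $a(x_s)<0$ in both cases.

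\section{Contractible periodic orbits}\label{sec:cpo}

Let $\gamma$ be a cpo, $r$ its width in the coordinate $\xi$, and $\av\cdot_\gamma$ the time average along it. By \eqref{eq:A} its Lyapunov exponent is $\delta\av a_\gamma$. We prove that there is a constant $k>0$ such that, for small $\delta$, every cpo satisfies
\begin{equation}\label{eq:main}
\av a_\gamma\le-kr^2.
\end{equation}
If not, there is a sequence of cpos with $\delta\to0$ and $\liminf\av a_\gamma/r^2\ge0$. We may assume that $\rho$, $c$ and $x_\pm$ converge. After a preliminary criterion we exclude first $r\not\to0$ and then $r\to0$.

\subsection{A criterion for conservative systems}\label{sec:crit}

Let $\gamma$ be a closed energy level of $\dot\xi=u$, $\dot u=-g(\xi)$, bounding a disc $D$ in which $g$ has the sign of $\xi-\xi_c$. Here averages over $D$ are taken with respect to $\dd\xi\,\dd u$. Note that $\av g_D=0$, since $\oint gu\,\dd\xi=-\oint u^2\,\dd u=0$. The following is an averaged form of Zhang's uniqueness criterion \cite{Zh}; compare \cite{LZ}.

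\smallskip
\emph{Suppose that $\gamma$ is a periodic orbit, that $a(\xi)$ satisfies $\av a_D=0$, and that $a/g$ is strictly decreasing on each side of $\xi_c$. Then $\av a_\gamma<0$.}
\smallskip

To see this, let $\xi_-(u)<\xi_+(u)$ be the points of $\gamma$ at height $u\in(0,u_{\max})$, and let $q(u)=(a/g)(\xi_+)-(a/g)(\xi_-)$. As $u$ grows, both points move towards $\xi_c$, so $q$ is strictly increasing. Using $\dd s=-\dd u/g$,
\[
\oint_\gamma a\,\dd s=2\int_0^{u_{\max}}q\,\dd u,\qquad 0=\iint_Da\,\dd\xi\,\dd u=\oint_\gamma au^2\,\dd s=2\int_0^{u_{\max}}qu^2\,\dd u.
\]
So $q$ changes sign at some $u_1>0$, and $u_1^2\int q\,\dd u=\int q\,(u_1^2-u^2)\,\dd u<0$.

\subsection{Large orbits}

Suppose that $r$ has a positive limit. By \eqref{eq:short} the limit of $\rho$ lies in $(-1,1)$. By \eqref{eq:w} the cpos converge to a closed energy level of $\ddot\xi=-g$. If this level contains a saddle, the time averages concentrate there. Then $\lim\av a_\gamma=\lim a(x_s)<0$ by \eqref{eq:lower}, a contradiction.

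Otherwise the level is a periodic orbit, and both kinds of average converge. In the limit $a=f-c$ and $c=\av f_D\ge m\rho$. It suffices to check that the criterion applies.

Take any point $M=(M_1,\rho)$ in the closed unit disc, and put $d=\chi(x)-M$. Then $f-M_1-m\rho=d_1+md_2$ and $g=e^{-\kappa x}d_2$. Using $2\,d\cdot\chi=|d|^2+1-|M|^2$ and \eqref{eq:Q}, we find that wherever $d_2\ne0$,
\begin{equation}\label{eq:key}
\begin{split}
\frac{\dd}{\dd x}\,\frac{f-M_1-m\rho}{g}
&=\frac{e^{\kappa x}}{d_2^2}\bigl(\kappa(d_1+md_2)d_2-d\cdot\chi\bigr)\\
&=-\frac{e^{\kappa x}}{2Cd_2^2}\bigl(Q(d_1,d_2)+C(1-|M|^2)\bigr)<0.
\end{split}
\end{equation}

First choose $M=\chi(x_c)$. The quotient $(f-f(x_c))/g$ is then continuous and decreasing across $x_c$. If $\lambda$ is its value there, then $f-f(x_c)\le\lambda g$ on $D$, and averaging gives $c\le f(x_c)$. So $0\le c-m\rho\le\cos x_c=\sqrt{1-\rho^2}$. We may therefore also choose $M_1=c-m\rho$, and then \eqref{eq:key} says that $a/g$ is strictly decreasing on each side of $x_c$. The criterion gives $\lim\av a_\gamma<0$, a contradiction.

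\subsection{Small orbits}

Suppose that $r\to0$. This includes orbits approaching a $B$ point. On $D$ we have $a=O(r)$ by \eqref{eq:a}, and $u=O(r)$ by \eqref{eq:w}. Also $\delta R-\alpha=O(\delta r)$, because its value at the equilibrium $x_c$ is $\delta a(x_c)$. So
\begin{equation}\label{eq:small}
\dot u=-g+O(\delta r^2).
\end{equation}
Now $\av{\dot u}_\gamma=0$, and $\av{\dot u}_D=O(\delta r^2)$ by \eqref{eq:avg}. Hence both averages of $g$ are $o(r^2)$.

Let $\zeta=\xi-\xi_c$, and let $g_1,g_2,a_1,a_2$ be the first two $\xi$-derivatives of $g$ and $a$ at $x_c$. Then
\begin{gather*}
g_1=\cos x_c\in(0,1],\qquad g_2=-e^{\kappa x_c}(\sin x_c+\kappa\cos x_c),\\
g_1a_2-g_2a_1=-C^{-1}e^{2\kappa x_c}Q(-\sin x_c,\cos x_c)+O(\delta).
\end{gather*}
By \eqref{eq:Q}, $g_1a-a_1g=\text{const}-k_0\zeta^2+o(r^2)$ on $D$, for some $k_0>0$. Subtracting the two averages of this function gives
\[
g_1\av a_\gamma=-k_0\bigl(\av{\zeta^2}_\gamma-\av{\zeta^2}_D\bigr)+o(r^2).
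\]
With $X=\zeta/r$, we reach a contradiction once we show that $\av{X^2}_\gamma-\av{X^2}_D$ has a positive limit along a subsequence.

Rescale time by $\omega=\sqrt{g_1+r}$. By \eqref{eq:small}, along $\gamma$,
\[
\ddot X=-\frac{g_1}{\omega^2}X-\frac{rg_2}{2\omega^2}X^2+o(1).
\]
We may assume that the two coefficients converge. Their limits are not both zero, because $g_1$ and $g_2$ cannot both be small. The limit equation has a closed energy level of width one, so the limit of $g_1/\omega^2$ is positive. Up to a constant change of time, the equation is therefore $\ddot X=-X-bX^2$.

In the limit let $\sigma=\av{X^2}_D$. From $\av{X+bX^2}_D=0$ we get $b^2\sigma^2=\av X_D^2<\sigma$, so $b^2\sigma<1$. If the level contains the saddle $X=-1/b$, then $\av{X^2}_\gamma\to b^{-2}>\sigma$. Otherwise it is a periodic orbit, and
\[
\frac{\dd}{\dd X}\,\frac{\sigma-X^2}{X+bX^2}=-\frac{(X+b\sigma)^2+\sigma(1-b^2\sigma)}{(X+bX^2)^2}<0.
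\]
So the criterion gives $\av{X^2}_\gamma>\sigma$. This completes the proof of \eqref{eq:main}.

\subsection{Uniqueness, Hopf points and the arcs of chc}

By \eqref{eq:main}, every cpo at the top is hyperbolic and attracting. Two of them would bound an annulus without equilibria, which would contain a cpo that is not attracting. This proves assumption 7b.

At a centre the trace has non-zero derivative in $\alpha$, so Hopf's theorem gives a family of cpos with $r\to0$. Their exponents are $(l_1+o(1))r^2$, where $l_1$ is a positive multiple of the first Lyapunov coefficient \cite{Ku}. So $l_1<0$ by \eqref{eq:main}, and the Hopf bifurcations are generic.

To locate the cpos, fix $\rho\in(-1,1)$. Since $V\wedge\partial_\alpha V=-v^2(1+O(\delta))$, the parameter $\alpha$ rotates the vector field, and a hyperbolic attracting cpo shrinks monotonically as $\alpha$ increases \cite{Du}. The values of $\alpha$ with a cpo form a non-empty open set of size $O(\delta)$. At the upper end of a component the cpo must shrink to $x_c$, whose trace then vanishes. Only one $\alpha$ has this property, so the set is an interval. At its lower end $\alpha_*(\rho)$ the cpo reaches the saddle and becomes a chc or the necklace.

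Conversely, a chc or necklace attracts from the inside, by section~\ref{sec:chc}. A slight increase of $\alpha$ turns the flow inwards across it and creates a nearby cpo. So by uniqueness of the cpo, such a cycle occurs only at $\alpha_*(\rho)$. As limits of these cycles are again of this kind, $\alpha_*$ is continuous. Its graph passes through $N$. On it the trace is negative at $x_s$ and positive at $x_c$, so it lies inside the trace-zero loop and ends at the two $B$ points.

\section{\texorpdfstring{$K$}{K} and \texorpdfstring{$H$}{H} points}\label{sec:KH}

Let $\tau_s$ be the trace at the saddle. We will use one estimate twice. Consider a horizontal cycle with $\alpha$ and $\rho-\rho_0$ of order $\delta$. By \eqref{eq:voc}, $w=w_0+O(\delta)$. Near the saddle the cycle cannot cross the local separatrices, whose slopes are bounded away from zero. So $\operatorname{dist}(x,x_s)=O(|v|)$ along the whole cycle, and hence
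\begin{equation}\label{eq:near}
\delta R-\alpha=\tau_s+O(\delta|v|),\qquad A=\tau_s+O(\delta|v|).
\end{equation}

\subsection{\texorpdfstring{$K$}{K} points}

Along either rhc curve, $\tau_s$ is $\mathcal C^1$-close, as a function of $x_s$, to $-\alpha^\pm|_{\delta=0}$. By \eqref{eq:mono} it has exactly one zero, which is simple and has $\rho=\rho_0+O(\delta)$. This proves assumption 8, with transversality. Non-degeneracy means that the integral of the divergence along the loop is non-zero. By \eqref{eq:A} and \eqref{eq:near}, this integral is $\pm4\pi\kappa+\int A\,\dd s=\pm4\pi\kappa+O(\delta)$.

\subsection{\texorpdfstring{$H$}{H} points}

We follow the curve $\alpha=\alpha^-(\rho)$, $|\rho|<1$, and study the right-going periodic orbits. These are the positive periodic solutions of \eqref{eq:w} with $v=\sqrt{2w}$. Let $x_N$ be the saddle at $N$, and let $\Pi(z,\rho)$ be the return map of \eqref{eq:w} in the coordinate $z=w(x_N)$. By \eqref{eq:mono} the total derivative of $F$ in $\rho$ along the curve is positive, so $\Pi_\rho>0$. The variational equations give \cite{Ll}
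\begin{equation}\label{eq:lloyd}
\Pi_z=\exp\oint F_w\,\dd x,\qquad \Pi_{zz}=\Pi_z\oint F_{ww}\exp\Bigl(\int_{x_N}^xF_w\Bigr)\dd x.
\end{equation}
Up to $O(\delta)$, $\alpha^-(\rho)$ is $\rho_0-\rho$ times a positive continuous function on $[-1,1]$. So \eqref{eq:voc} becomes
\begin{equation}\label{eq:theta}
w=w_0+(\rho_0-\rho)\,\Theta+O(\delta),
\end{equation}
where the function $\Theta$ lies between two positive constants. In particular $\rho\le\rho_0+O(\delta)$.

\subsubsection{Away from $N$ the orbits are repelling}

Let $\rho_0-\rho$ exceed a large multiple of $\delta$. Then $\alpha>0$, $\rho_0-\rho>\delta vR$ and $w\ge w-w_0\ge\delta$. Hence
\[
\frac{\dd}{\dd x}\log(w-w_0)=2\kappa-\frac{\rho_0-\rho-\delta vR+\alpha v}{w-w_0}\le2\kappa-\frac{2\alpha}v.
\]
Integrating over a period gives $\oint(\alpha/v)\,\dd x\le2\pi\kappa$. As $F_w=2\kappa-\alpha/v+O(\sqrt\delta)$, it follows that $\Pi_z>1$.

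\subsubsection{Non-hyperbolic orbits have $\Pi_{zz}>0$}

By the previous step, such an orbit has $\rho-\rho_0$ and $\alpha$ of order $\delta$. So \eqref{eq:near} gives
\[
F_w=2\kappa+\tau_s v^{-1}+O(\delta),\qquad F_{ww}=-\tau_sv^{-3}+O(\delta v^{-2}).
\]
The condition $\Pi_z=1$ reads $-\tau_s\oint v^{-1}\dd x=4\pi\kappa+O(\delta)$. Thus $\tau_s<0$ and $\oint|F_w|\,\dd x$ is bounded, so the exponential weight in \eqref{eq:lloyd} lies between two positive constants. By Chebyshev's integral inequality,
\[
-\tau_s\oint v^{-3}\dd x\ge\frac{-\tau_s}{2\pi}\oint v^{-1}\dd x\oint v^{-2}\dd x=\bigl(2\kappa+O(\delta)\bigr)\oint v^{-2}\dd x.
\]
This dominates the error term, so $\Pi_{zz}>0$.

\subsubsection{Counting}

By \eqref{eq:theta}, $z=(\rho_0-\rho)\Theta(x_N)+O(\delta)$. So non-hyperbolic orbits have $z=O(\delta)$. Fix $z_0>0$, independent of $\delta$, so small that $z\le z_0$ confines $\rho$ to a compact subinterval of $(-1,1)$.

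We claim that each $z\in(0,z_0]$ lies on a periodic orbit for exactly one value $\rho(z)$. Uniqueness holds because $F$ increases with $\rho$. The set of such $z$ is open, because $\Pi_\rho>0$. It is closed, because a limit of these orbits is either a periodic orbit or a right-going rhc, and the latter occurs only at $N$, with $z=0$. It is non-empty by the Andronov--Leontovich theorem \cite{Ku}: a loop with non-zero saddle trace gives birth to a periodic orbit when it is split transversely, as the right-going loop at $N$ is along our curve.

Differentiating $\Pi(z,\rho(z))=z$ gives $\rho'=(1-\Pi_z)/\Pi_\rho$. So the critical points of $\rho(z)$ are the non-hyperbolic orbits, and at each of them $\rho''=-\Pi_{zz}/\Pi_\rho<0$. Hence there is at most one. As $z\to0$ the orbits tend to the loop at $N$. There $\tau_s<0$, so they are attracting and $\rho'>0$. At $z_0$ they are repelling and $\rho'<0$. So the curve $\alpha^-$ carries exactly one $H$ point. It is generic, since $\Pi_{zz}$, $\Pi_\rho$ and $\tau_s$ are all non-zero.

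By \eqref{eq:mirror}, the same analysis applies to left-going orbits along the curve $\alpha^+$, except that the trace at $N$ becomes positive. Then $\rho'<0$ near $z=0$. A first critical point would have $\rho''\ge0$, so there is none.

With the bottom of $\mathcal R$ we obtain exactly two $H$ points. This proves assumption 9 and completes the proof of the theorem. \qed

\end{document}
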